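\documentclass[12pt]{amsart}

\usepackage{amsfonts,tikz}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem*{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\pagestyle{plain}

\title{Legendrian Mirrors and Grid Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Ng's theorem that a Legendrian $6_2$ knot of
Maslov number zero is distinct from its Legendrian mirror. The only
ingredients are grid moves and linear algebra.
\end{abstract}


\maketitle

Give $\R^3$ the contact structure $\ker(dz-y\,dx)$. A knot tangent to it is
called {\it Legendrian}, and a smooth path of such knots is a
{\it Legendrian isotopy}. The half-turn $(x,y,z)\mapsto(x,-y,-z)$ carries a
Legendrian knot $K$ to another one, its {\it Legendrian mirror} $M(K)$.
Fuchs and Tabachnikov \cite{FT} asked whether the two must be Legendrian
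isotopic when the Maslov number vanishes.

Ng \cite{Ng1} found a counterexample. His proof and its variant in
\cite{Ng2} rest on the construction and invariance of Chekanov's
differential graded algebra \cite{Che}. (Other examples have come from the
same algebra \cite{CEKSW}, from knot Floer homology \cite{OST}, and from
convex surfaces \cite{DS}.) We will do without these theories. We ask only
whether the corners of a grid diagram carry a triangular chain complex whose
degrees are bounded below. Invariance is proved in full in about a page, and
the obstruction for the mirror is a single entry of the equation $d^2=0$.

A {\it grid diagram} is a finite set $G\subset\R^2$ of {\it vertices} which
meets each horizontal or vertical line in zero or two points. Join each such
pair by an {\it edge}; we assume that the edges form one closed curve. Make
its northwest and southeast corners into cusps, smooth the other corners,
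and rotate by $45^\circ$ counterclockwise. The result is the front ($xz$
projection) of a Legendrian knot. We quote one fact, the grid form of the
Reidemeister theorem (\cite[Lemma~4.3 and Proposition~4.4]{OST}, in the
conventions of \cite{NT}). Two diagrams give Legendrian isotopic knots
exactly when, up to respacing rows and columns, they are related by the
following moves and their inverses.
\begin{itemize}
\item {\it Commutation}: exchange two adjacent columns, or two adjacent rows,
whose edges span disjoint or strictly nested intervals.
\item {\it Stabilization}: for a small $\epsilon$ of either sign, replace a
vertex $v=(i,j)$ by $v_1=(i,j+\epsilon)$, $v_2=(i+\epsilon,j)$ and
$m=(i+\epsilon,j+\epsilon)$.
\end{itemize}

From now on $K$ is the knot of the diagram $G_0$ in Figure~\ref{grid}. Its
front begins with two nested left cusps and ends with two right cusps, one
above the other. In between, the four strands cross according to the word
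$\sigma_3\sigma_1\sigma_2^2\sigma_3\sigma_1\sigma_3\sigma_2^2$, with strands
numbered from the top. This is Ng's $6_2$ knot (see the closing remark). The
cusps $t_1,b_7$ are traversed in one vertical direction and $t_2,b_8$ in the
other, so the Maslov number is zero.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=0.68]
\foreach \y/\xa/\xb in {8/1/3,7/2/6,6/1/4,5/3/8,4/2/5,3/4/7,2/6/8,1/5/7}
  {\draw[thick] (\xa,\y)--(\xb,\y);}
\foreach \x/\ya/\yb in {1/8/6,2/7/4,3/8/5,4/6/3,5/4/1,6/7/2,7/3/1,8/5/2}
  {\draw[white,line width=5pt] (\x,\yb+0.3)--(\x,\ya-0.3);
   \draw[thick] (\x,\yb)--(\x,\ya);
   \fill (\x,\ya) circle (2.5pt) node[above] {\small $t_{\x}$};
   \fill (\x,\yb) circle (2.5pt) node[below] {\small $b_{\x}$};}
\end{tikzpicture}
\end{center}
\[
\begin{array}{r|rrrrrrrr}
\text{column } i & 1&2&3&4&5&6&7&8\\ \hline
\text{height of } t_i & 8&7&8&6&4&7&3&5\\
\text{height of } b_i & 6&4&5&3&1&2&1&2\\
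\mu(t_i)=\mu(b_i)+1 & 1&0&2&1&0&1&1&2
\end{array}
\]
\caption{The diagram $G_0$. The function $\mu$ drops by one along each edge,
traversed downward or leftward.}
\label{grid}
\end{figure}

\begin{proposition}
No Legendrian isotopy takes $K$ to $M(K)$, even if orientations are ignored.
\end{proposition}

For distinct vertices, write $q<p$ if neither coordinate of $q$ exceeds that
of $p$. In this order, no vertex lies strictly between the ends of an edge.
A {\it complex on $G$} is a nonzero direct sum $C=\bigoplus_{p\in G}C_p$ of
$\Z$-graded vector spaces over $\Z/2$, of any dimension, with a differential
$d$ of degree $-1$ whose entries $d_{qp}\colon C_p\to C_q$ satisfy:
\begin{enumerate}
\item $d_{qp}=0$ unless $q<p$;
\item $d_{qp}$ is an isomorphism if $q<p$ are the ends of an edge.
\end{enumerate}
By (2), the spaces $C_p$ agree up to shifts of degree, so all are nonzero.

The reflection $(i,j)\mapsto(-j,-i)$ turns the front upside down, and so
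takes $G$ to a diagram $M(G)$ of the mirror. It also reverses the order.
Passing to graded duals, with degrees negated, we see that
\begin{equation}\tag{$*$}
\begin{gathered}
M(G)\text{ carries a complex bounded below in degree}\\
\text{if and only if }G\text{ carries one bounded above.}
\end{gathered}
\end{equation}

\begin{lemma}
Whether $G$ carries a complex bounded below depends only on the Legendrian
isotopy class of its knot. The same holds for complexes bounded above.
\end{lemma}

\begin{proof}
We carry a complex across each move. Each construction visibly preserves
both kinds of boundedness.

\smallskip
{\it Commutation.} By symmetry we need only treat columns. Call the left one
$L$ and the right one $R$. Let $d_L,d_R$ be the blocks of $d$ within them,
and $f$ the block from $R$ to $L$. Since the columns are adjacent, $d^2=0$
gives $d_Lf=fd_R$. Inverting the two edge maps gives contractions $s_L,s_R$,
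with $d_Ls_L+s_Ld_L=1$ and $d_Rs_R+s_Rd_R=1$. Put $h=s_Lf$ if $L$ is nested
in $R$, and $h=fs_R$ otherwise. In either case
\[
d_Lh+hd_R=f.
\]

The map $h$, extended by zero, satisfies (1). Indeed, if $L$ is nested in
$R$, then $f$ and $h$ vanish on the bottom vertex of $R$. If $R$ is nested
in $L$, they take values in the bottom vertex of $L$. In the disjoint case,
either $f=0$ or all of $R$ is higher than $L$.

Conjugate $d$ by the involution $1+h$. The new differential $d+dh+hd$
satisfies (1). It has the same edge maps as $d$, since nothing lies between
the ends of an edge. Its block from $R$ to $L$ is zero, so (1) and (2)
still hold after the columns are exchanged.

\smallskip
{\it Stabilization.} Mirroring changes the sign of $\epsilon$, so by $(*)$ we
may assume $\epsilon>0$, here and for the inverse move. Let $c$ and $r$ be
the other vertices in the column and the row of $v$. After the move they are
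joined to $v_1$ and $v_2$ respectively. Each old vertex compares with
$v_1,v_2,m$ as it did with $v$, with two exceptions: if $c>v$, then $c$ is
comparable only with $v_1$, and if $r>v$, then $r$ is comparable only
with $v_2$.

Add to $C$ an acyclic direct summand made of two copies of $C_v$, with
elements $\bar w$ and $d\bar w$ for $w\in C_v$, where
$\deg\bar w=\deg w+1$. Split the resulting complex as follows, keeping the
other summands:
\begin{gather*}
C'_{v_1}=C_v,\qquad C'_m=\{\bar w\},\qquad C'_{v_2}=\{w+d\bar w\},\\
C'_r=\{u+\overline{d_{vr}u}\;:\;u\in C_r\}.
\end{gather*}
Now $d$ sends $m$ isomorphically to each of $v_1,v_2$, and both of these map
out as $v$ did. The entry from $r$ to $v$ now goes to $v_2$, and the other
entries into $v$ go to $v_1$. The only further change is a new entry
$d_{vr}d_{rp}$ from $p$ to $m$. This vanishes unless $p>r>v$, in which case
$p>m$. Hence (1) and (2) hold.

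\smallskip
{\it Destabilization.} Given a complex on the larger diagram, divide by the
subcomplex $C_m\oplus dC_m$. The quotient is $\bigoplus_{p\neq m,v_2}C_p$,
with differential
\[
d'_{qp}=d_{qp}+d_{qm}\,d_{v_2m}^{-1}\,d_{v_2p}.
\]
Place $C_{v_1}$ at $v$. The second term vanishes unless $q\le v$ and
$p>v_2$. Hence (1) holds, and every edge other than $vr$ keeps its
isomorphism. If $r>v$, then $d'_{vr}=d_{v_1m}d_{v_2m}^{-1}d_{v_2r}$ is an
isomorphism. If $r<v$, then only $v_1$ and $v_2$ lie between $r$ and $m$, so
$d^2=0$ gives $d_{rv_1}d_{v_1m}=d_{rv_2}d_{v_2m}$. Thus $d'_{rv}=d_{rv_1}$
is an isomorphism.
\end{proof}

\begin{proof}[Proof of the Proposition]
By the Lemma and $(*)$, it is enough to show that $G_0$ carries no complex
bounded above, but does carry one bounded below.

Take any complex on $G_0$. Only $t_1$ and $t_2$ lie between $b_1$ and $t_3$,
so $d^2=0$ gives
\[
d_{b_1t_2}\,d_{t_2t_3}=d_{b_1t_1}\,d_{t_1t_3}.
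\]
The right side is a product of edge maps, so
$d_{t_2t_3}\colon C_{t_3}\to C_{t_2}$ is injective. Following edge maps and
their inverses along the knot gives an isomorphism $C_{t_2}\to C_{t_3}$ of
degree $\mu(t_3)-\mu(t_2)=2$. The composite is an injection of
$C_{t_3}\neq0$ into itself which raises degree by one. So the complex is not
bounded above.

For a complex bounded below, let $V$ have basis $e_0,e_1,\ldots$, and define
the shifts $Se_n=e_{n+1}$ and $Te_n=e_{n-1}$, with $Te_0=0$. Then $TS=1$.
Put $C_p=p\otimes V$, with $p\otimes e_n$ in degree $\mu(p)+n$. Define $d$
by the following table, in which a term $qX$ of $dp$ stands for the entry
$p\otimes w\mapsto q\otimes Xw$:
\[
\begin{array}{rclcrcl}
dt_1&=&b_1 &\hspace{0.3in}& db_1&=&0\\
dt_2&=&b_2+b_1T && db_2&=&0\\
dt_3&=&b_3+t_1+t_2S && db_3&=&b_2S\\
dt_4&=&b_4+b_1 && db_4&=&0\\
dt_5&=&b_5+b_2+b_4T && db_5&=&0\\
dt_6&=&b_6+t_2+t_5+t_4T && db_6&=&b_5\\
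dt_7&=&b_7+b_4+b_6 && db_7&=&b_5\\
dt_8&=&b_8+b_3+t_7+t_5S && db_8&=&b_6+b_7+b_5S.
\end{array}
\]
Figure~\ref{grid} shows that $d$ has degree $-1$, satisfies (1), and is the
identity of $V$ along each edge. Only five values of $d^2$ are not
immediately zero:
\begin{align*}
d^2t_3&=b_2S+b_1+(b_2+b_1T)S,\\
d^2t_6&=b_5+(b_2+b_1T)+(b_5+b_2+b_4T)+(b_4+b_1)T,\\
d^2t_7&=d^2b_8=b_5+b_5,\\
d^2t_8&=(b_6+b_7+b_5S)+b_2S+(b_7+b_4+b_6)+(b_5+b_2+b_4T)S.
\end{align*}
They all vanish, because $TS=1$.
\end{proof}

\begin{remark}
We recovered the front of $K$ from the differential printed in \cite{Ng1},
rather than from the figure there. Label the crossings $a_{11},\ldots,a_3$
in the order of the word above, and the upper and lower right cusps
$a_1,a_2$. The rules of \cite[\S2]{Ng2} then return Ng's degrees and
differential term by term.

If one grants Chekanov's theorem that the graded homology algebra is a
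Legendrian invariant, the boundedness argument also applies directly to that
printed differential, with no comparison of pictures. Give $e_n$ degree
$-n$. Let $a_3$ act on $V$ by $1$, $a_{10}$ by $T$, both $a_5$ and $a_{11}$
by $S$, and the other generators by $0$. Each $\partial a_i$ acts by zero,
so the homology has a nonzero graded module bounded above. For the mirror,
whose monomials are reversed, $\partial a_9=1+a_{11}a_{10}$. The class of
$a_{10}$ then acts injectively and raises degree, so no such module exists.
\end{remark}

\section*{Acknowledgments}

The knot, and the idea of detecting the mirror by a one-sided inverse of
nonzero degree, are due to Ng \cite{Ng1}. Our complexes are modelled on the
sheaves of Shende, Treumann and Zaslow \cite{STZ}, who already describe these
on grid diagrams by modules over a polynomial ring in two variables. They
also resemble the Morse complex sequences of Pushkar and Henry (see
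\cite{Hen}). Infinite-dimensional representations of Chekanov's algebra were
used by Sivek \cite{Siv}, and the destabilization step is the usual Gaussian
elimination for complexes. No result of these papers enters the proofs of the
Lemma and the Proposition.

\end{document}
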